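\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\const{\mathrm{const}}
\def\grad{\mathrm{grad}\,}
\def\tr{\mathrm{tr}\,}
\def\z{\mathbf{z}}
\def\w{\mathbf{w}}
\begin{document}
\title{A Sard theorem for holomorphic laminations
of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
In a holomorphic lamination of codimension $q$, the leaves that are not
transversal to a holomorphic map of $n$ variables form a set of
topological dimension at most $2\min\{n,q-1\}$. The bound is sharp, and
only continuity is assumed in the transverse direction. For $q\geq2$
these leaves can cover a set of positive measure.
\end{abstract}

Let $W$ be an open set in a complex Banach space, and $\Lambda$ a locally
compact separable metric space. By a {\em holomorphic lamination of
codimension $q\geq 1$} over $W$ we mean a continuous map
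$f:\Lambda\times W\to\C^q$ such that the maps $f_\lambda=f(\lambda,\cdot)$
are holomorphic and their graphs $L_\lambda$, the {\em leaves}, are
pairwise disjoint. The leaves need not fill an open set.
We call the lamination {\em complete} if $\Lambda=\C^q$ and every
$f(\cdot,\w)$ is a homeomorphism onto $\C^q$.
Sets of leaves are regarded as subsets of $\Lambda$.

Consider a holomorphic map $\gamma=(\phi,\psi):U\to W\times\C^q$ of an
open set $U\subset\C^n$, and put
\begin{equation}\label{F}
F_\lambda(\z)=f(\lambda,\phi(\z))-\psi(\z).
\end{equation}
The leaf $L_\lambda$ is {\em non-transversal} to $\gamma$ at $\z$ if it
passes through $\gamma(\z)$, and its tangent space there and the image of
$\gamma'(\z)$ do not span the ambient space. Equivalently,
$F_\lambda(\z)=0$ and $F'_\lambda(\z)$ has rank less than $q$.
The leaf is {\em tangent} to $\gamma$ at $\z$ if $F_\lambda(\z)=0$ and
$F'_\lambda(\z)=0$. For $q=1$ the two notions agree.
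\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em For every holomorphic lamination of codimension $q$,
the set of leaves that are non-transversal to $\gamma$ at some point
has topological dimension at most $2\min\{n,q-1\}$.}
\vspace{.1in}

Equality occurs for all $n$ and $q$: take $f(\lambda,\w)=\lambda$ and a
linear map $\psi$ of rank $\min\{n,q-1\}$.
A set of dimension at most $2q-2$ has no interior in $\C^q$ and separates no
domain \cite[Ch.~IV]{HW}. So {\em in a complete lamination, the leaves
transversal to $\gamma$ on a given compact subset of $U$ form an open,
dense and connected set}.

For $q=1$, Eremenko and Gabrielov \cite{EG} proved that only finitely many
leaves of a complete lamination are tangent to $\gamma$ on a compact set.
The case $n=q=1$ is due to Douady, see \cite[Lemma 9.1]{ALM}.
The proof in \cite{EG} rests on a Schwarz Lemma estimate for
$\log(f_\lambda-f_\mu)$, which has no counterpart for $q\geq2$.
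For instance, $(\lambda_1,\lambda_2+wk(\lambda_1))$ is a complete
lamination for every continuous function $k$.
One case of Theorem 1 is classical in substance. If $n=q$, the lamination is
complete, and all sets $\gamma^{-1}(L_\lambda)$ are discrete, then it can be
derived from the theorem of \v Cernavski\u\i\ and V\"ais\"al\"a on
branch sets of discrete open maps \cite{V}.

For $q=1$, Theorem 1 gives dimension zero rather than finiteness.
The next statement extends the finiteness theorem of \cite{EG} to every
codimension, under a condition that is automatic in codimension one.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Suppose that for every $\alpha\in(0,1)$ every point
$(\lambda_0,\w_0)$ has a neighborhood in which
\begin{equation}\label{H}
\|f'_\lambda(\w)-f'_{\lambda_0}(\w)\|\leq
\const\,|f_\lambda(\w)-f_{\lambda_0}(\w)|^\alpha .
\end{equation}
Then the leaves tangent to $\gamma$ on a compact set $K\subset U$
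do not accumulate in $\Lambda$. If the lamination is complete, they are finite
in number. For $q=1$ the assumption always holds.}
\vspace{.1in}

Forn\ae ss, Wang and Wold \cite[Section 5]{FWW} observed that the disjoint
graphs of $((w-\lambda)^2,(w-\lambda)^3)$, $\lambda\in\C$, are all tangent
to the $w$-axis. These graphs fill only a hypersurface in $\C^3$.
We show that even for complete laminations, neither discreteness of the
tangent leaves nor Sard's theorem in the sense of measure survives in
codimension two.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em
{\rm(a)} There is a complete lamination of $\C\times\C^2$ by complex lines
which is tangent to the curve $\gamma(z)=(z,z^2,z^3)$ at every real $z$.

{\rm(b)} There are a complete lamination of $\C\times\C^2$ by polynomial
curves, a linear embedding $\gamma:\C^2\to\C^3$ and a compact set
$K\subset\C^2$, such that the union of the leaves non-transversal to
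$\gamma$ on $K$ has positive Lebesgue measure.}
\vspace{.1in}

Products with a trivial lamination give such examples for all $q\geq2$.

The idea of the proof of Theorem 1 is that a family of non-transversal leaves
of dimension $2q-1$ would have two sides. The sides would split the
cohomology of a Milnor fiber into two dual halves, and the trace of the
monodromy would be even, contrary to a theorem of A'Campo.
This last step is modeled on the Fox--Milnor condition for slice knots
\cite{FM}, whose use for links of singularities is not new; see \cite{BS}
and the references there. The passage from $f$ to $F$ is taken from \cite{EG}.
\vspace{.1in}

{\em Proof of Theorem 1}. The maps (\ref{F}) form a lamination of codimension
$q$ over $U$. By the sum theorem for dimension \cite[Ch.~III]{HW}, it is
enough to cover the set in question by countably many compact sets
of dimension at most $2n$, and also by countably many of dimension at most
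$2q-2$.
\vspace{.1in}

1. We begin with two tools. Call an affine subspace of $\C^n$ {\em rational}
if it is obtained by fixing some of the coordinates (possibly none or all)
at values in $\Q+i\Q$. There are countably many such subspaces.
Through a non-isolated point of an analytic set there passes a non-constant
holomorphic disc contained in the set, and this disc meets a rational
hyperplane. Restricting to the hyperplane and repeating, we obtain:

(i) If a holomorphic map has a zero, then its restriction to some rational
subspace has an isolated zero.

(ii) If a holomorphic function vanishes at a critical point, then its
restriction to some rational subspace vanishes at an isolated critical point.

In (ii) we used that a function is constant on a disc of critical points.
When the subspace is a point, both conclusions just mean vanishing at
this point.
\vspace{.1in}

\noindent
{\bf Lemma 1}. {\em Let $G_\lambda$ be holomorphic maps from an open set in
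$\C^d$ to $\C^d$, $d\geq1$, depending continuously on $\lambda\in\Lambda$.
The pairs $(\lambda,\w)$ such that $\w$ is an isolated zero of $G_\lambda$
are covered by countably many graphs $\{(\lambda,\w(\lambda)):\lambda\in Z\}$
of the following kind: $Z$ is compact, $\w(\cdot)$ is continuous, and there
is an open ball $B$ in which $\w(\lambda)$ is the only zero of $G_\lambda$, for
all $\lambda\in Z$.}
\vspace{.1in}

Indeed, let $\w_0$ be an isolated zero of $G_{\lambda_0}$ of multiplicity
$\mu$. Choose a ball $B$ about $\w_0$ and a compact neighborhood
$\Lambda_0$ of $\lambda_0$ so that each $G_\lambda$, $\lambda\in\Lambda_0$,
has no zeros on $\partial B$ and exactly $\mu$ zeros in $B$, counted with
multiplicity. Let $Z\subset\Lambda_0$ be the set where these $\mu$ zeros
coincide. Isolated zeros persist under perturbation, so $Z$ is closed and
the zero is continuous on $Z$. Its graph contains all pairs of
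multiplicity $\mu$ in $\Lambda_0\times B$. For each $\mu$, countably many
such neighborhoods cover all pairs of multiplicity $\mu$.
This proves the lemma.
\vspace{.1in}

2. We prove the bound $2n$, for the set of all $\lambda$ such that
$F_\lambda$ has a zero. By (i), it is enough to consider isolated zeros
on one rational subspace, of dimension $d\leq n$. If $d=0$, at most
one $\lambda$ occurs. If $d\geq1$, an isolated zero of $F_\lambda$ is
an isolated zero of $\pi F_\lambda$ for some rational $d\times q$ matrix
$\pi$. (Choose the rows successively, each lowering the dimension of the
germ of the zero set. This only requires avoiding finitely many proper
subspaces of $\C^q$.) Apply Lemma 1 to $\pi F_\lambda$, for each $\pi$.
On the compact subset of $Z$ where $F_\lambda(\w(\lambda))=0$, the map
$\lambda\mapsto\w(\lambda)$ is injective, because the leaves are disjoint.
So this subset has dimension at most $2d\leq 2n$.
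\vspace{.1in}

3. For the bound $2q-2$, we first pass to tangencies with a hyperplane.
Let $\z_0$ be a zero of $F_{\lambda_0}$ of rank $r<q$. After permuting
coordinates, write $\z=(\z',\w)\in\C^r\times\C^{n-r}$, where the first $r$
components of $F_{\lambda_0}$ have non-zero Jacobian in $\z'$ at $\z_0$.
Near $(\lambda_0,\z_0)$, the equations $F^1_\lambda=\dots=F^r_\lambda=0$ are
equivalent to $\z'=\zeta(\lambda,\w)$, where $\zeta$ is continuous, and
holomorphic in $\w$. The maps
$$\w\mapsto\bigl(\zeta,\;F_\lambda^{r+1}(\zeta,\w),\dots,
F_\lambda^{q}(\zeta,\w)\bigr),\qquad\zeta=\zeta(\lambda,\w),$$
have disjoint graphs, so they form a lamination of the same codimension $q$.
Every zero of rank $r$ near $(\lambda_0,\z_0)$ gives a point where the last
component $g_\lambda$ of the new map vanishes together with its gradient.
Countably many such neighborhoods cover all zeros of rank $r$.

By (ii), we may restrict the new lamination to a rational subspace, of
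dimension $d$, and consider only isolated critical points. If $d=0$,
every compact set of parameters with $g_\lambda=0$ is embedded in $\C^{q-1}$
by the other components, as required. If $d\geq1$, we apply Lemma 1 to
$\grad g_\lambda$ and keep the part of $Z$ where the critical value is zero.

It remains to prove the following.
{\em Let $f:Z\times B\to\C^q$ be a lamination, where $Z$ is compact and $B$ is
a ball in $\C^d$, $d\geq1$. Suppose that the last component $g_\lambda$ of
$f_\lambda$ has exactly one critical point $\w(\lambda)$, which is
continuous in $\lambda$, and $g_\lambda(\w(\lambda))=0$.
Then $\dim Z\leq2q-2$.}

Put $N=d+q$. We identify $Z\times B$ with the union $A$ of the leaves, which is
closed in $B\times\C^q\subset\C^N$. Let $y$ be the last coordinate in $\C^N$.
Then $y=g_\lambda$ on $L_\lambda$, and $y=0$ on the compact set
$$\Sigma=\{(\lambda,\w(\lambda)):\lambda\in Z\}\subset A.$$
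\vspace{.05in}

4. Assume that $\dim Z\geq2q-1$. We show that $A$ has two sides at some
point of $\Sigma$.

All cohomology below is sheaf (\v Cech) cohomology with rational
coefficients; see \cite{I} for its standard properties.
A tilde denotes reduced groups, and $H_c$ denotes compact supports.
For a relatively closed subset $X$ of an open ball $O\subset\R^m$,
$X\neq O$, Alexander duality gives
\begin{equation}\label{AD}
H_c^{m-1}(X)\cong\tilde H_0(O\setminus X),\qquad H^m_c(X)=0,
\end{equation}
naturally with respect to passing to a smaller ball.

Evaluation at a point of $B$ embeds $Z$ in $\R^{2q}$. If $Z$ has interior
points, replace it by a cube of dimension $2q-1$ contained in it.
So we may assume that $Z$ is nowhere dense and $\dim Z=2q-1$.
A compact set of dimension $m-1$ in $\R^m$ separates some domain
\cite{Al}. Write such a domain, with $Z$ removed, as a union of two disjoint
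non-empty open sets. As $Z$ is nowhere dense, these sets have a common
boundary point $\lambda_0\in Z$ in the domain. Let $Z_0$ be the
intersection of $Z$ with a small ball about $\lambda_0$. By (\ref{AD}), the map
$H_c^{2q-1}(Z')\to H_c^{2q-1}(Z_0)$ is non-zero for every open neighborhood
$Z'\subset Z_0$ of $\lambda_0$.

Put $\w_0=\w(\lambda_0)$, $x=(\lambda_0,\w_0)\in\Sigma$ and
$L=L_{\lambda_0}$. Choose a ball $D\subset B\times\C^q$ centered at $x$ with
$A\cap D\subset Z_0\times B$. For every ball $B'\subset B$, the K\"unneth
formula identifies $H_c^{2N-1}(Z'\times B')$ with $H_c^{2q-1}(Z')$,
compatibly with inclusions. Hence
$H_c^{2N-1}(A\cap O)\to H_c^{2N-1}(A\cap D)$ is non-zero for every smaller
ball $O$ about $x$. By (\ref{AD}), every such $O$ meets at least two
components of $D\setminus A$.

We can therefore write
$$D\setminus A=\Omega_1\cup\Omega_2,\qquad
x\in\overline{\Omega_1}\cap\overline{\Omega_2},$$
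with disjoint open sets $\Omega_1,\Omega_2$. Indeed, if some component has
$x$ in its closure, take it for $\Omega_1$. Otherwise there is a sequence of
distinct components approaching $x$, and we take every second one.
The sets $P_j=(A\cap D)\cup\Omega_j$ are closed in $D$, and
$$P_1\cup P_2=D,\qquad P_1\cap P_2=A\cap D.$$
\vspace{.05in}

5. Let $S\subset\C$ be one of the four closed quadrants or one of the four
closed half-planes bounded by the axes. For $P=P_1,P_2,A$ or $L$, define
$$V_S(P)=\varinjlim_{O\ni x}\tilde H^{d-1}
\bigl((P\cap O\cap y^{-1}(S))\setminus\Sigma\bigr),$$
where $O$ runs over the open neighborhoods of $x$.
We claim that restriction gives isomorphisms
\begin{equation}\label{split}
V_S(P_1)\oplus V_S(P_2)\cong V_S(A)\cong V_S(L).
\end{equation}

If $O$ is a ball about $x$, the set $(O\cap y^{-1}(S))\setminus\Sigma$ is
star-shaped with respect to any of its points where $y$ is interior to $S$,
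because $y=0$ on $\Sigma$. The Mayer--Vietoris sequence of its closed cover
by $P_1$ and $P_2$ gives the first isomorphism.

For the second, note that for $P=A$ and $P=L$ we may replace $S$ by
$S\setminus\{0\}$ in the definition of $V_S(P)$. Indeed, near a point of
$P\setminus\Sigma$ where $y=0$, the implicit function theorem represents $P$
as a product of some space with a disc, $y$ being the projection to the
disc. Removing the vertex of a sector does not change its homotopy type.
So the inclusion in question is a homotopy equivalence over a basis of
neighborhoods of each point, and by the Leray spectral sequence it induces
an isomorphism in cohomology.

Now use the neighborhoods of $x$ in $A$ of the form
\begin{equation}\label{tube}
\{(\lambda,\w):\ \lambda\in Z',\ |\w-\w_0|<\epsilon,\
|g_\lambda(\w)|<\eta\}.
\end{equation}
We choose $\epsilon$, then $\eta$, and then the neighborhood $Z'$ of
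$\lambda_0$ so small that all levels $g_\lambda=t$, for $|t|\leq\eta$ and
$\lambda\in Z'$, are transversal to the sphere $|\w-\w_0|=\epsilon$.
The functions $g_\lambda$ have no non-zero critical values. By Ehresmann's
theorem, the map $(\lambda,\w)\mapsto(\lambda,g_\lambda(\w))$ on (\ref{tube})
is a locally trivial fibration over $Z'\times\{0<|t|<\eta\}$.
Continuity in $\lambda$ suffices here: for nearby $\lambda,\lambda'$ one
trivializes the family $(1-s)g_{\lambda'}+sg_\lambda$, $0\leq s\leq1$,
by a vector field depending continuously on $\lambda$.

The set $\{t\in S:0<|t|<\eta\}$ is contractible. So, after shrinking $Z'$, the
part of (\ref{tube}) where $y\in S\setminus\{0\}$ is homeomorphic over $Z'$
to $Z'\times Y$, where $Y$ is its intersection with $L$. Since $Y$ has the
homotopy type of a finite complex,
$\varinjlim_{Z'}H^*(Z'\times Y)=H^*(Y)$.
Passing to the limit in $\epsilon$ and $\eta$, we obtain (\ref{split}).
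\vspace{.1in}

6. We recall what is known about $V_S(L)$. Identify $L$ with $B$, put
$g=g_{\lambda_0}$, and let $T$ be a small sphere about $\w_0$.
By the local conic structure of semianalytic sets,
$V_S(L)=\tilde H^{d-1}(T_S)$, where $T_S=T\cap g^{-1}(S)$.

By Milnor's theorems \cite{M}, $g/|g|$ defines an open book decomposition of
$T$ whose page $\Phi$ has reduced cohomology only in degree $d-1$.
The inclusion of a page in $T_S$ is a homotopy equivalence. Thus
$V_S(L)\cong\tilde H^{d-1}(\Phi)$, and the restriction from a half-plane to a
quadrant is an isomorphism. There is an isotopy $h_\theta$ of $T$, starting
at the identity, which turns the pages by the angle $\theta$.
The monodromy $h=h_{2\pi}^*$ acts on each $V_S(L)$. It is also obtained by
going once around the origin, composing the restrictions from half-planes to
quadrants and their inverses.

All eigenvalues of $h$ are roots of unity, by the monodromy theorem \cite{B}.
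A'Campo's theorem \cite{AC} says that the Lefschetz number of the monodromy
of a holomorphic function at a critical point is zero. In our notation,
\begin{equation}\label{AC}
\tr h=(-1)^d.
\end{equation}

Write $V_\pm$ and $T_\pm$ when $S=\{\pm\Re t\geq0\}$. By (\ref{split}),
$$V_\pm(L)=E_1^\pm\oplus E_2^\pm,$$
where $E_j^\pm$ is the image of $V_\pm(P_j)$. The isomorphisms (\ref{split})
commute with restriction from a half-plane to a quadrant. So these
restrictions map each summand isomorphically onto the corresponding summand.
Consequently, all $E_j^\pm$ are invariant under $h$, and
\begin{equation}\label{conj}
\tr(h|E_j^+)=\tr(h|E_j^-).
\end{equation}

Finally we define a pairing. The space $X=(P\cap O)\setminus\Sigma$ is
covered by the closed sets $X_\pm=X\cap\{\pm\Re y\geq0\}$. For
$a\in\tilde H^{d-1}(X_+)$ and $b\in\tilde H^{d-1}(X_-)$ put
$$a*b=\delta(a\smile b)\in H^{2d-1}(X),$$
where the product is taken on $X_+\cap X_-$, and $\delta$ is the
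Mayer--Vietoris coboundary. (For $d=1$, adding a constant to $a$ or $b$ does
not change the result.) This operation commutes with restriction.
For $P=L$ it gives a pairing of $V_+(L)$ with $V_-(L)$,
$$(a,b)=(a*b)[T]=\pm(a\smile b)[T_+\cap T_-].$$
It is invariant under $h$, because $h_{2\pi}$ preserves $T_\pm$ and the
orientation.

It is also non-degenerate. For $d\geq2$, the closed manifold $T_+\cap T_-$
has middle cohomology $H^{d-1}(T_+)\oplus H^{d-1}(T_-)$. Both summands are
isotropic, since this manifold bounds $T_+$ and $T_-$, so Poincar\'e duality
makes them dual. For $d=1$, the sets $T_\pm$ consist of alternating arcs of a
circle, and the pairing is $\pm\sum a_k(b_k-b_{k-1})$, which is
non-degenerate modulo constants.
\vspace{.1in}

7. We claim that
\begin{equation}\label{iso}
(E_1^+,E_1^-)=0,\qquad(E_2^+,E_2^-)=0.
\end{equation}
By symmetry it is enough to treat the first equality. Suppose that
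$a\in V_+(P_1)$ and $b\in V_-(P_1)$ have non-zero pairing on $L$.
For a small neighborhood $O$ of $x$, the coboundary of $a*b$ is a class
$$\tau\in H^{2d}\bigl(P_1\cap O,\,(P_1\cap O)\setminus\Sigma\bigr)$$
whose restriction to the germ of $(L,L\setminus\{x\})$ is non-zero.
Shrink $O$ so that
$$A\cap O=\{(\lambda,\w):\lambda\in Z',\ |\w-\w(\lambda)|<\epsilon\}.$$
This is a trivial bundle of $2d$-balls with zero section $\Sigma\cap O$.
The restriction of $\tau$ to it is the Thom class multiplied by a locally
constant function on $Z'$, and this function is non-zero at $\lambda_0$.
Shrinking $Z'$ and $O$ again, we make it a non-zero constant.

Multiplication by $\tau$ defines the first of the maps
$$H_c^{2q-1}(\Sigma\cap O)\to H_c^{2N-1}(P_1\cap O)\to H_c^{2N-1}(A\cap O),$$
the second being restriction. (In terms of sheaves on $P_1\cap O$, the class
$\tau$ is an element of $\mathrm{Ext}^{2d}(\Q_{\Sigma\cap O},\Q)$.)
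The composition is a non-zero multiple of the Thom isomorphism.
So the second map is surjective, and the exact sequence of the closed subset
$A\cap O\subset P_1\cap O$ shows that
$$H_c^{2N}(\Omega_1\cap O)\to H_c^{2N}(P_1\cap O)$$
is injective.

Now let $O'\subset O$ be a ball about $x$. It meets $\Omega_1$, so
$H_c^{2N}(\Omega_1\cap O')$ has non-zero image in $H_c^{2N}(\Omega_1\cap O)$.
But its map to $H_c^{2N}(P_1\cap O)$ factors through $H_c^{2N}(P_1\cap O')$,
and this group is zero by (\ref{AD}), because $O'$ also meets $\Omega_2$.
This contradicts injectivity and proves (\ref{iso}).
\vspace{.1in}

8. By (\ref{iso}) and non-degeneracy, the pairing makes $E_1^+$ dual to
$E_2^-$. Since it is invariant, $\tr(h|E_1^+)=\tr(h^{-1}|E_2^-)$.
These traces are rational numbers and sums of roots of unity. So they are
integers, and they do not change when $h$ is replaced by $h^{-1}$.
Using (\ref{conj}), we get
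$$\tr h=\tr(h|E_1^+)+\tr(h|E_2^+)=2\,\tr(h|E_1^+).$$
This is an even integer, contrary to (\ref{AC}). Hence $\dim Z\leq2q-2$,
and Theorem~1 follows.
\vspace{.1in}

{\em Proof of Theorem 2}. We follow the scheme of \cite{EG}, with
\L ojasiewicz's inequality in place of resolution of singularities.
Suppose that $\lambda_k\to\lambda_0$, $\lambda_k\neq\lambda_0$, and that
$L_{\lambda_k}$ is tangent to $\gamma$ at $\z_k\to\z_0\in K$.
Put $F=F_{\lambda_0}$. At $\z_k$, the value and the derivative of $F$ equal
those of $(f_{\lambda_0}-f_{\lambda_k})\circ\phi$. So $F(\z_k)\neq0$,
$F(\z_k)\to F(\z_0)=0$, and (\ref{H}) gives
$\|F'(\z_k)\|=O(|F(\z_k)|^\alpha)$ for every $\alpha<1$.
\L ojasiewicz's gradient inequality \cite{L}, applied to the components of
$F$, gives $|F|^\theta\leq\const\,\|F'\|$ near $\z_0$, with some $\theta<1$.
These estimates are incompatible when $\alpha>\theta$.

For a complete lamination, $(\lambda,\z)\mapsto(F_\lambda(\z),\z)$ is a
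homeomorphism of $\C^q\times U$, by invariance of domain. So the leaves
meeting $\gamma(K)$ form a compact set, and finiteness follows.

Let $q=1$. For $\lambda\neq\lambda_0$ close to $\lambda_0$, the function
$u=f_\lambda-f_{\lambda_0}$ satisfies $0<|u|<1$ in a fixed ball about $\w_0$.
As in \cite{EG}, the Schwarz Lemma applied to $\log u$ gives
$\|u'\|\leq\const\,|u|\log(1/|u|)$ in a smaller ball. This implies
(\ref{H}) and completes the proof.
\vspace{.1in}

No single exponent $\alpha<1$ would suffice in Theorem 2.
Modify the example of \cite{FWW} by taking
$f(\lambda,w)=((w-\lambda)^k,(w-\lambda)^{k+1})$, $k\geq2$.
All leaves are tangent to the $w$-axis. With
$\rho=\max\{|w-\lambda|,|w-\mu|\}$ we have, on bounded sets,
$$|f_\lambda-f_\mu|\geq\const\,\rho^k|\lambda-\mu|,\qquad
|f'_\lambda-f'_\mu|\leq\const\,\rho^{k-2}|\lambda-\mu|.$$
As $|\lambda-\mu|\leq2\rho$, inequality (\ref{H}) holds with
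$\alpha=(k-1)/(k+1)$.
\vspace{.1in}

{\em Proof of Theorem 3}. We make the leaves disjoint by means of monotone
maps. This is related to the description of fibrations by great circles and
by skew lines in \cite{GW,Ha}.

Identify $\C^2$ with $\R^4$, with the real scalar product
$\langle\cdot,\cdot\rangle$, and put $\omega(u,v)=u_1v_2-u_2v_1$.
The symbol $\Delta$ denotes the difference of the values at two distinct
points. By invariance of domain, a proper injective continuous map
$\R^4\to\R^4$ is a homeomorphism.
\vspace{.1in}

1. For $\lambda=(a,b,c,d)\in\R^4$ let $f(\lambda,w)=p+ws$, where
$$p=(b-2a^2-id,\;-2a^3+ic),\qquad s=(2a+ic,\;3b+id).$$
A computation gives
$$\Re\,\omega(\Delta f,\Delta s)=\Re\,\omega(\Delta p,\Delta s)
=3\bigl(\Delta(b-a^2)\bigr)^2+(\Delta a)^4+(\Delta c)^2+(\Delta d)^2>0.$$
So $f(\cdot,w)$ is injective. Comparing $\lambda$ with $0$, we get
$|f||s|\geq\const\,|\lambda|^2$ for large $\lambda$, so $f(\cdot,w)$ is
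proper. For real $t$, the leaf with $\lambda=(t,t^2,0,0)$ is the tangent line
to $\gamma$ at $t$. This proves (a).
\vspace{.1in}

2. For (b) we need convex functions that are locally affine near a given
compact set. We write $u''$ for the Hessian of $u$.
\vspace{.1in}

\noindent
{\bf Lemma 2}. {\em Let $X\subset\R^4$ be compact, and $Y\subset\R^4$ a
linear subspace. Suppose that every $x\notin X$ lies in a slab $a<\ell<b$,
where $\ell=\langle e,\cdot\rangle$, $e\in Y$ and $a,b\notin\ell(X)$, such that
$x$ is outside the convex hull of $X_0=X\cap\{a<\ell<b\}$.
Then there are smooth functions $u_1,u_2,\dots$ on $\R^4$, with
$0\leq u_k''\leq I$, such that each $\grad u_k$ is locally constant near $X$
and maps $X$ into $Y$, at each $x\notin X$ some $u_k''$ is positive
definite, and $u_1''$ is a positive constant multiple of $I$ near infinity.}
\vspace{.1in}

To see this, fix $x\notin X$ and its slab. Let $\chi\geq0$ be a smooth convex
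function on $\R$ with zero set $[a,b]$, such that $\chi''$ has compact support
disjoint from $\ell(X)$. Put $v=\chi\circ\ell$.
Take an affine function that is positive at $x$ and negative on the compact
set $X_0$. Add a small positive multiple of $\sqrt{1+|\cdot|^2}$, and multiply
the sum by a small positive constant. Since $v>0$ on the compact set
$X\setminus X_0$, we obtain a function $\beta$ with bounded first and second
derivatives, such that $\beta''>0$, $\beta(x)>v(x)$, and $\beta<v$ on $X$.

Let $\sigma$ be smooth and convex, with $\sigma(t)=\max\{t,0\}$ outside a
sufficiently small neighborhood of $0$. Then $u=v+\sigma(\beta-v)$ is convex,
has bounded Hessian, equals $v$ near $X$, and equals $\beta$ near $x$.
Countably many such functions serve all $x\notin X$. For $u_1$ take a smooth
convex function that vanishes near $X$ and equals $|\cdot|^2-\const$ near
infinity. Multiplying each function by a positive constant, we obtain the
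lemma.

Suppose in addition that $X$ contains no segment. If $\epsilon_k>0$ decrease
fast enough, the map
\begin{equation}\label{G}
G=\sum_k\epsilon_k\,\grad u_k
\end{equation}
is smooth and Lipschitz, $G(X)\subset Y$, and all derivatives of $G$ of
positive order vanish on $X$. The symmetric matrix $G'$ is non-negative, and
it is uniformly positive outside each neighborhood of $X$.
In particular, $\langle\Delta G,\Delta x\rangle>0$.
\vspace{.1in}

3. Let $E\subset\R^4$ be the product of four Cantor sets of positive length.
Lemma 2 applies to $X=E$ and $Y=\R^4$, with slabs disjoint from $E$.
Let $M$ be a resulting map (\ref{G}).

On $E$ we have $|\Delta M|=O(|\Delta\lambda|^j)$ for every $j$. So the set of
differences $M(E)-M(E)$ has Hausdorff dimension zero. Hence almost every
vector $e$ is orthogonal to no non-zero element of this set. Fix such an $e$.
Then $\ell=\langle e,\cdot\rangle$ is injective on the Cantor set $M(E)$, and
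$\ell(M(E))$ is nowhere dense. For $x\notin M(E)$, a thin slab around
$\{\ell=\ell(x)\}$ meets $M(E)$, if at all, within a small ball not containing
$x$. So Lemma 2 applies to $X=M(E)$ and $Y=\R e$. Denote the resulting
functions by $v_k$, and put $R_k=(\grad v_k)\circ M$.
Since $0\leq v_k''\leq I$,
$$|\Delta R_k|^2\leq\langle\Delta R_k,\Delta M\rangle.$$

The map $R_k$ is locally constant in the $2\rho_k$-neighborhood of $E$, for
some $\rho_k>0$. If $\Delta R_k\neq0$, the segment joining the two points is
not contained in this neighborhood. As $E$ is bounded, a fraction of the
segment, bounded below in terms of $k$ only, then lies outside the
$\rho_k$-neighborhood of $E$. So there is $\kappa_k>0$ such that
$$\Delta R_k\neq0\quad\mbox{implies}\quad
\langle\Delta M,\Delta\lambda\rangle\geq\kappa_k|\Delta\lambda|^2.$$
Form the map (\ref{G}) from the $v_k$, with $\epsilon_k\leq2^{-k-1}\kappa_k$,
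and let $R=\sum\epsilon_kR_k$ be its composition with $M$.
Then $R(E)\subset\R e$. The Cauchy--Schwarz inequality, with summation over
those $k$ for which $\Delta R_k\neq0$, gives
\begin{equation}\label{CS}
|\Delta R|^2|\Delta\lambda|^2\leq
\sum\epsilon_k|\Delta R_k|^2\cdot\sum\epsilon_k|\Delta\lambda|^2
\leq\frac12\langle\Delta M,\Delta R\rangle
\langle\Delta M,\Delta\lambda\rangle,
\end{equation}
and both scalar products on the right are positive.
\vspace{.1in}

4. Put $J(u_1,u_2)=(\bar u_2,-\bar u_1)$, so that
$\Re\,\omega(Ju,v)=\langle u,v\rangle$, and define
$$f(\lambda,w)=R(\lambda)+w^2JM(\lambda)+w^4\lambda.$$
By (\ref{CS}), the vectors $a=\Delta R$, $b=J\Delta M$, $c=\Delta\lambda$
satisfy
\begin{equation}\label{res}
|\omega(a,c)|^2\leq\frac12|\omega(b,a)\,\omega(b,c)|,\qquad
\omega(b,a)\,\omega(b,c)\neq0.
\end{equation}
The equation $a+w^2b+w^4c=0$ would imply
$\omega(a,c)^2=-\omega(b,a)\,\omega(b,c)$, which (\ref{res}) excludes.
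So $f(\cdot,w)$ is injective.

Suppose that $f(\lambda_j,w)$ is bounded while $\lambda_j\to\infty$.
Form $a,b,c$ for the points $\lambda_j$ and $0$, divide them by
$|\lambda_j|$, and pass to a convergent subsequence. This is possible because
the maps (\ref{G}) are Lipschitz. Their derivatives are uniformly positive
near infinity, so the limit vectors still satisfy (\ref{res}). They also
satisfy $a+w^2b+w^4c=0$, which is impossible. So $f(\cdot,w)$ is proper, and
$f$ is a complete lamination.

Let $\gamma(z_1,z_2)=(z_1,z_2e)$. For $\lambda\in E$ we have
$f_\lambda(0)\in\R e$ and $f'_\lambda(0)=0$. So $L_\lambda$ is
non-transversal to $\gamma$ at a point of the compact set
$K=\gamma^{-1}(\{0\}\times R(E))$. The derivatives of $M$ and $R$ vanish on
$E$, so the smooth injective map $f(\cdot,w)$ has real Jacobian $|w|^{16}$
there. Thus $f(E,w)$ has positive measure for every $w\neq0$, and (b) follows
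from Fubini's theorem.

\end{document}
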